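# Physics Informed Neural Networks that converge to viscosity solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small residual does not identify the viscosity solution of a nonlinear partial differential equation, and Physics Informed Neural Networks can converge to a wrong function. We show that one pointwise weight removes this defect. The squared residual is multiplied by $W(\mp\Delta v)$, where $v$ is the network and the sign is opposite to that of the residual. We give necessary and sufficient conditions on $W$ under which minimisers converge for every degenerate elliptic Dirichlet problem with barriers and a comparison principle. The equation need not be convex or uniformly elliptic, and its solution need only be continuous. Under standard structure conditions the loss bounds the error in the maximum norm, and minimisers converge at an algebraic rate for first order and for uniformly elliptic equations. For smooth, strictly monotone equations the loss has no spurious stationary points in function space. Parabolic problems and training by quadrature are included.

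## 1 Introduction

### 1.1 Nonlinear PDEs and Neural Networks

A Physics Informed Neural Network (PINN) minimises the integral of the squared residual of a differential equation over a set of networks [21]. Gazoulis, Gkanis and Makridakis [13] analysed this method for linear elliptic and parabolic problems. They derived convergence to weak solutions from two properties of the loss: compactness of sequences with bounded energy, and existence of recovery sequences. They proposed this framework as a basis for nonlinear problems.

For the equations of optimal control and differential games a new obstacle appears. On the unit ball with zero boundary data, the equations $|Du|-1=0$ and $1-|Du|=0$ have the viscosity solutions $1-|x|$ and $|x|-1$. A loss that is unchanged when the residual changes sign therefore fails for at least one of them. This rules out every $L^p$ norm of the residual, with any regularisation that depends on the network alone. The failure is also observed in computations [16].

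The question is whether the strong form of the equation, evaluated at single points, can select the viscosity solution in general. We show that it can. Our contributions are the following.

(i) We introduce a weighted residual loss, and we determine exactly which weights give convergence for all well posed degenerate elliptic problems.

(ii) We show that the loss controls the error without any assumption on the derivatives of the network, and that this control survives training by quadrature.

(iii) We show that approximately stationary functions, and not only minimisers, are close to the viscosity solution.

Our exponents deteriorate with the dimension. We do not analyse optimisation over the network parameters, and we report no computations.

### 1.2 Model problems and the weighted loss

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $g\in C(\partial\Omega)$. We consider
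$$
F[u]:=F(x,u,Du,D^2u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1}
$$
The function $F(x,r,p,X)$ is continuous up to $x\in\partial\Omega$, nondecreasing in $r$ and nonincreasing in the symmetric matrix $X$. We assume that, for some $\mu\ge0$,
$$
|F(x,r,p,X)|\le C(1+|r|+|p|+|X|)^\mu .
$$
This is only a normalisation, since $\arctan F$ has the same solutions and $\mu=0$.

A *subsolution* of (1) is a bounded upper semicontinuous function $w$ on $\overline\Omega$ with the following property. If $\varphi\in C^2$, if $w-\varphi$ has a local maximum relative to $\overline\Omega$ at $x$, and if $x\in\Omega$ or $w(x)>g(x)$, then
$$
F(x,w(x),D\varphi(x),D^2\varphi(x))\le0 .
$$
Supersolutions are defined symmetrically [7]. In the spirit of Barles and Souganidis [2], we call (1) *well posed* if the following hold.

- **(B)** There are $\varphi^\pm\in C^2(\mathbb R^d)$ with $F[\varphi^-]<0<F[\varphi^+]$ on $\overline\Omega$.
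- **(C)** Every subsolution lies below every supersolution in $\Omega$.

The *viscosity solution* is the function $u\in C(\Omega)$ that is the restriction of a subsolution and of a supersolution. It is unique by (C), and its existence will follow from the proofs.

Given a continuous $W:\mathbb R\to[0,\infty)$, set $W_v=W(-\Delta v\,\operatorname{sgn}F[v])$. Our loss is
$$
\mathcal E(v)=\int_\Omega F[v]^2\,W_v\,dx+\|v-g\|^2_{L^\infty(\partial\Omega)} . \tag{2}
$$
The integrand is $\Phi(F[v],\Delta v)$, where $\Phi(z,s)=z^2W(-s\operatorname{sgn}z)$ is continuous. The choice $W\equiv1$ gives the usual PINN residual. For every $W$ the loss vanishes at classical solutions, and it contains no viscosity parameter.

### 1.3 Discrete spaces and discrete minimisation

The trial sets $V_\ell\subset C^2(\overline\Omega)$ need not be linear. We require only the following.

- **(A)** For every $w\in C^\infty(\mathbb R^d)$ there are $w_\ell\in V_\ell$ with $w_\ell\to w$ in $C^2(\overline\Omega)$.

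This holds for networks of growing width with one hidden layer and a smooth nonpolynomial activation [20, Theorem 4.1]. The infimum over $V_\ell$ need not be attained. We call $u_\ell\in V_\ell$ *quasi-minimisers* if $\mathcal E(u_\ell)-\inf_{V_\ell}\mathcal E\to0$.

## 2 Our results

*Energy stability.* The first condition on the weight is

- **(W1)** $W>0$ and $\displaystyle\liminf_{s\to+\infty}s^{-d}W(s)>0$.

If a function violates a viscosity inequality, the residual of a nearby smooth function is bounded away from zero on a contact set. This set may be very small, but then the Laplacian is large on it, and (W1) compensates exactly. Sequences with vanishing loss therefore have sub- and supersolutions as their upper and lower limits (Proposition 2).

*Convergence.* The second condition is

- **(W2)** $\displaystyle\liminf_{R\to\infty}R^nW(-R)=0$ for every $n\ge0$.

It discounts the residual where the Laplacian is large and has the same sign as the residual. For an arbitrary $F$ we construct functions $v\in W^{2,q}$ with $\Delta v=R\operatorname{sgn}F[v]$ wherever $F[v]\ne0$. They give recovery sequences without any regularity theory for (1).

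Our main result is Theorem 5: **quasi-minimisers converge for every well posed problem if and only if (W1) and (W2) hold.** Examples are $W(s)=e^s$ and $W(s)=(\log(1+e^s))^d$. For a fixed equation one may also take
$$
W_\kappa(s)=\big(s+\sqrt{1+s^2}\big)^\kappa
$$
with $\kappa$ large, and $\kappa=d$ suffices if $F$ is bounded. Theorem 6 characterises viscosity solutions of autonomous equations through the loss, without a comparison principle.

*Error estimates, stationary points and training.* Theorem 7 bounds the error by a power of the loss, for a class that includes degenerate Isaacs equations. Theorem 8 gives algebraic rates. Theorem 9 excludes spurious stationary points. Theorems 10 and 11 treat parabolic problems and quadrature.

*Previous works.* The convergence theorem for fully nonlinear PINNs in [1] assumes networks with zero sampled loss and uniformly Hölder residuals. This forces the existence of smooth functions whose residuals tend to zero uniformly, which already fails for the eikonal problem above. Instability of $L^p$ losses for Bellman equations is shown in [23]. Failures of selection and of stationarity are studied in [11, 16], and [16] leaves open whether a modified loss can prevent wrong solutions.

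Known remedies replace the pointwise residual by a monotone difference scheme [3, 10], or add a maximisation over test functions [14]. Closest to our approach is the method of Guermond and Popov [15], who add a semiconcavity penalty to an $L^1$ residual for convex first order equations in the plane. Weights that discount shocks were proposed for conservation laws in [19]. We know of no earlier pointwise loss proved to converge for general degenerate elliptic equations, or for nonconvex first order ones.

Several tools are borrowed. The stability proof combines the half-relaxed limits of [2] with the Alexandrov–Jensen contact argument [7, Lemma A.3]. Alexandrov's principle is used for a posteriori error control in [12]. The cut-off in Section 3.2 is modelled on that of Krylov [17], who treats uniformly elliptic equations with a one-sided truncation. The penalty in Section 6 follows [9, 22].

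## 3 Elliptic problems

Replacing $(F,g,v)$ by $(-F(x,-r,-p,-X),-g,-v)$ leaves $W_v$ and $\mathcal E$ unchanged and preserves all our hypotheses. We therefore prove only upper bounds and subsolution inequalities.

### 3.1 Stability

Assume (W1). For $\theta>0$ and $L\ge1$ put
$$
\mathcal D_\theta(v)=\int_{\{|F[v]|\ge\theta\}}W_v\,dx\le\theta^{-2}\mathcal E(v),\qquad
\omega(L)=\sup_{s\in\mathbb R}\frac{(L+s/d)_+^d}{W(s)} .
$$
By (W1), $\omega(L)$ is finite. Only values $s>-dL$ matter in the supremum. Hence
$$
\omega(L)\le CL^{d+n}\qquad\text{if }W(-R)\ge cR^{-n}\text{ for all }R\ge1. \tag{3}
$$

Given a compact $K\subset\overline\Omega$, functions $v,\varphi\in C(K)$ and $\rho>0$, let $\Gamma$ be the set of points where $v-\varphi-q\cdot x$ attains its maximum over $K$ for some $|q|\le\rho$. This *contact set* is compact, and
$$
v-\varphi\ge\max_K(v-\varphi)-\rho\operatorname{diam}\Omega\quad\text{on }\Gamma. \tag{4}
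$$

**Lemma 1.** *Let $v\in C^2(\overline\Omega)$, and let $\varphi-\frac L2|x|^2$ be concave on $\mathbb R^d$. If $\Gamma$ lies in the interior of $K$ and $F[v]\ge\theta$ on $\Gamma$, then $|B_\rho|\le\omega(L)\,\mathcal D_\theta(v)$.*

*Proof.* Let $\varphi_j$ be mollifications of $\varphi$, with contact sets $\Gamma_j$. Since $\varphi_j\to\varphi$ uniformly on $K$, every limit point of a sequence $x_j\in\Gamma_j$ lies in $\Gamma$. Thus, if $O$ is open and $\Gamma\subset O\subset K$, then $\Gamma_j\subset O$ for large $j$.

For such $j$ the image of $\Gamma_j$ under $D(v-\varphi_j)$ contains $B_\rho$, and $0\le D^2(\varphi_j-v)\le LI-D^2v$ on $\Gamma_j$. The area formula and the arithmetic–geometric mean inequality give
$$
|B_\rho|\le\int_O\big(L-\Delta v/d\big)_+^d\,dx .
$$
Let $O$ decrease to $\Gamma$. On $\Gamma$ the integrand is at most $\omega(L)W(-\Delta v)=\omega(L)W_v$. ∎

**Proposition 2 (Stability).** *Assume (W1). Let $v_\ell\in C^2(\overline\Omega)$ satisfy $\mathcal D_\theta(v_\ell)\to0$ for every $\theta>0$.*

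*(i) If (B) holds and $(v_\ell)$ is uniformly bounded on $\partial\Omega$, then it is uniformly bounded on $\overline\Omega$.*

*(ii) Suppose that $(v_\ell)$ is uniformly bounded, and set*
$$
\overline u(x)=\limsup_{\ell\to\infty,\ y\to x}v_\ell(y),\qquad
\underline u(x)=\liminf_{\ell\to\infty,\ y\to x}v_\ell(y).
$$
*Then $\overline u$ satisfies the subsolution condition, and $\underline u$ the supersolution condition, at every point of $\Omega$. The same holds at every boundary point near which $v_\ell\to g$ uniformly on $\partial\Omega$.*

*Proof.* (i) Let $\varphi=\varphi^+$, cut off outside a neighbourhood of $\overline\Omega$, and let $K=\overline\Omega$. Choose $\theta,\rho>0$ such that $F(x,\varphi,D\varphi+q,D^2\varphi)\ge\theta$ on $\overline\Omega$ for $|q|\le\rho$. Let $M\ge0$ bound all $v_\ell-\varphi$ on $\partial\Omega$.

Suppose that $\max(v_\ell-\varphi)>M+\rho\operatorname{diam}\Omega$. By (4), the contact set lies in $\Omega$ and $v_\ell\ge\varphi$ on it. There $Dv_\ell=D\varphi+q$ and $D^2v_\ell\le D^2\varphi$, so $F[v_\ell]\ge\theta$. Lemma 1 excludes this for large $\ell$.

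(ii) Suppose that the condition fails for $\overline u$ at $x_0$. Replace the test function by its Taylor polynomial plus a small multiple of $|x-x_0|^2$. We obtain a quadratic $\varphi$ such that $\overline u-\varphi$ has a strict maximum, equal to $0$, at $x_0$ over $K=\overline\Omega\cap\overline B_r(x_0)$, and $F[\varphi](x_0)=2\theta>0$. If $x_0\in\partial\Omega$, we also have $\overline u(x_0)>g(x_0)$.

Pass to a subsequence along which $v_\ell(y_\ell)\to\overline u(x_0)$ for some $y_\ell\to x_0$. Let $\Gamma_\ell(\rho)$ be the contact set of $v_\ell$. We claim that for every $\varepsilon>0$ there is $\rho>0$ such that, for large $\ell$,
$$
|x-x_0|+|v_\ell(x)-\overline u(x_0)|<\varepsilon\quad\text{on }\Gamma_\ell(\rho).
$$
Indeed, let $\ell_j\to\infty$, $\rho_j\to0$ and $x_j\in\Gamma_{\ell_j}(\rho_j)$. By (4), $\liminf(v_{\ell_j}-\varphi)(x_j)\ge0$. Every limit point $x$ of $(x_j)$ then satisfies $(\overline u-\varphi)(x)\ge0$. Hence $x_j\to x_0$ and $v_{\ell_j}(x_j)\to\overline u(x_0)$, which proves the claim.

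Fix $\varepsilon$ and $\rho$ small. For large $\ell$ the set $\Gamma_\ell(\rho)$ misses $\partial B_r(x_0)$. It also misses $\partial\Omega$: if $x_0\in\partial\Omega$, then $v_\ell$ is close to $g(x_0)<\overline u(x_0)$ at the boundary points near $x_0$. On $\Gamma_\ell(\rho)$ we therefore have
$$
F[v_\ell]\ge F(x,v_\ell,D\varphi+q,D^2\varphi)\ge\theta .
$$
Lemma 1 now contradicts $\mathcal D_\theta(v_\ell)\to0$. ∎

### 3.2 The $\limsup$ inequality

For $R>0$ define
$$
F_R(x,r,p,X)=\operatorname{median}\big\{-\operatorname{tr}X-R,\ F(x,r,p,X),\ -\operatorname{tr}X+R\big\}.
$$
This operator is continuous and nonincreasing in $X$. It has the following properties.

- If $\operatorname{tr}X\ge R$ then $F_R\le0$, and if $F_R\le0$ then $\operatorname{tr}X\ge-R$. The symmetric statements hold for $F_R\ge0$.
- $F_R=0$ if and only if $|\operatorname{tr}X|\le R$ and either $F=0$ or $\operatorname{tr}X=R\operatorname{sgn}F$.

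The next lemma needs no comparison principle for $F$ or for $F_R$.

**Lemma 3.** *Let $U$ be bounded and open, and let $F$ be continuous for $x\in U$ and nonincreasing in $X$. Let $a\le b$ be a bounded continuous viscosity subsolution and supersolution of $F_R=0$ in $U$. Then there is a function $v$, belonging to $W^{2,q}_{\rm loc}(U)$ for all $q<\infty$, such that*
$$
a\le v\le b,\qquad|\Delta v|\le R,\qquad\Delta v=R\operatorname{sgn}F[v]\ \text{ a.e. on }\{F[v]\ne0\}. \tag{5}
$$

*Proof.* Let $\mathcal S$ be the set of upper semicontinuous subsolutions $w$ of $F_R=0$ with $a\le w\le b$, and let $v=\sup\mathcal S$. The upper semicontinuous envelope of a bounded supremum of subsolutions is a subsolution [7, Lemma 4.2]. Since $b$ is continuous, $v\in\mathcal S$. In particular $v+R|x|^2/(2d)$ is subharmonic.

We next bound $\Delta v$ from above. In a ball $B\Subset U$, let $h$ solve $\Delta h=R$ with boundary data $v$, by the Poisson formula. Then $h$ is a classical subsolution of $F_R=0$, and $\limsup_{x\to y}h(x)\le v(y)$ for $y\in\partial B$. Since $\Delta b\le R$ in the viscosity sense, $h\le b$.

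The function equal to $\max(v,h)$ in $B$ and to $v$ elsewhere belongs to $\mathcal S$. Indeed, a test function that touches it from above on $\partial B$ also touches $v$. Hence $h\le v$ in $B$. Evaluating at the centre shows that $v-R|x|^2/(2d)$ is at least its mean over every such sphere. Thus $|\Delta v|\le R$ in distributions.

By the Calderón–Zygmund estimate, $v$ agrees almost everywhere with a continuous function in $W^{2,q}_{\rm loc}$. It agrees with it everywhere, because a subharmonic function is the limit of its averages over balls.

Now $v$ is also a supersolution. Suppose that $\varphi$ touches $v$ from below at $x_0$ and $F_R[\varphi](x_0)<0$. Then $v(x_0)<b(x_0)$, since $b$ is a supersolution. For small $r$, the function
$$
\tilde\varphi=\varphi+r^3/2-r|x-x_0|^2
$$
is a classical subsolution in $B_r(x_0)$, lies below $b$ there, and lies below $v$ near $\partial B_r(x_0)$. Replacing $v$ by $\max(v,\tilde\varphi)$ in this ball gives an element of $\mathcal S$ that exceeds $v$ at $x_0$, a contradiction.

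Finally, a function in $W^{2,q}_{\rm loc}$ with $q>d$ has, almost everywhere, a second order Taylor expansion given by its weak derivatives [5, Proposition 2.2]. At these points $F_R[v]=0$, which is (5). ∎

**Proposition 4 (Recovery sequences).** *There is $N=N(\Omega)$ with the following property. If $\liminf_{R\to\infty}R^{\mu N}W(-R)=0$, then $\inf_{C^\infty(\mathbb R^d)}\mathcal E=0$. If (A) also holds, then $\inf_{V_\ell}\mathcal E\to0$.*

*Proof.* For small $\varepsilon$ let $U$ and $\Omega'$ be the neighbourhoods of $\Omega$ of radii $\varepsilon$ and $\varepsilon/2$. Let $\tau\in H^1_0(U)$ solve $-\Delta\tau=1$, and extend it by zero. Then $0\le\tau\le C$ and $-\Delta\tau\le1$ in $\mathbb R^d$.

Since $\Omega$ is Lipschitz, for $y\in\partial\Omega$ and $C\varepsilon\le r\le r_0$ the ball $B_r(y)$ contains a ball of radius $cr$ outside $U$. The mean value inequality gives
$$
\sup_{B_r(y)}\tau\le(1-c')\sup_{B_{3r}(y)}\tau+Cr^2 .
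$$
Iterating, we find $\sigma=\sigma(\Omega)\in(0,1)$ such that $\tau\le C\varepsilon^\sigma$ on $\partial\Omega$. For large $R$ we take $\varepsilon=R^{-2/\sigma}$.

Fix $G\in C^2_c(\mathbb R^d)$ and let $\eta=\|G-g\|_{L^\infty(\partial\Omega)}$. Constants below may depend on $G$. Define $\tilde F=\operatorname{dist}(x,\partial\Omega)\,F$ for $x\in\Omega$, and $\tilde F=0$ otherwise. This operator is continuous, is nonincreasing in $X$, and has the sign of $F$ in $\Omega$. The functions
$$
a=G-(R+\|\Delta G\|_\infty)\tau,\qquad b=G+(R+\|\Delta G\|_\infty)\tau
$$
satisfy $\Delta a\ge R$ and $\Delta b\le-R$ in $U$. Lemma 3, applied to $\tilde F$, gives a function $v$ with $|\Delta v|\le R$ in $U$ that satisfies (5) for $F$ in $\Omega$.

We have $|v|\le CR$ in $U$ and $|v-g|\le\eta+C/R$ on $\partial\Omega$. Interior estimates on balls of radius comparable to $\varepsilon$ give, for every $q<\infty$,
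$$
\|v\|_{W^{2,q}(\Omega')}\le C_qR\,\varepsilon^{-2}=C_qR^{1+4/\sigma}. \tag{6}
$$
By (5), $W_v=W(-R)$ almost everywhere on $\{F[v]\ne0\}$. With $N=2+8/\sigma$ we obtain
$$
\mathcal E(v)\le CR^{\mu N}W(-R)+(\eta+C/R)^2 . \tag{7}
$$
This is as small as we wish, on choosing first $G$ and then $R$.

Extend $v$ by zero and let $v_k$ be its mollification at scale $k<\varepsilon/4$. As $k\to0$, we have $v_k\to v$ uniformly on $\overline\Omega$ and in every $W^{2,q}(\Omega)$, while $|\Delta v_k|\le R$ in $\Omega$. Continuity of $\Phi$ and the growth of $F$ give $\mathcal E(v_k)\to\mathcal E(v)$. The last assertion follows because $\mathcal E$ is continuous on $C^2(\overline\Omega)$. ∎

### 3.3 Convergence of the minimisers

**Theorem 5 (Equivalence theorem).** *Let $d\ge1$ and let $W:\mathbb R\to[0,\infty)$ be continuous. The following are equivalent.*

*(a) $W$ satisfies (W1) and (W2).*

*(b) For every well posed problem (1) in dimension $d$, and all trial sets satisfying (A), every sequence of quasi-minimisers of (2) converges locally uniformly in $\Omega$ to the viscosity solution.*

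*For a given problem, convergence requires (W2) only with $n=\mu N$.*

*Proof.* Assume (a). Proposition 4 gives $\mathcal E(u_\ell)\to0$. By Proposition 2 the sequence is uniformly bounded, $\overline u$ is a subsolution and $\underline u$ is a supersolution. By (C), $\overline u\le\underline u$ in $\Omega$. The two limits therefore coincide in $\Omega$ with a continuous function, which is the viscosity solution, and the convergence is locally uniform.

Now assume (b). We test it on $\Omega=B_1$, with arbitrary trial sets satisfying (A).

*Step 1: $W$ is positive.* For an integer $j\ge0$ consider
$$
F=r(1+|p|^2)^j. \tag{8}
$$
Condition (B) holds with $\varphi^\pm=\pm1$. If $w$ is a subsolution and $x_0\in\Omega$, maximising $w-|x-x_0|^2/\delta$ for small $\delta$ shows that $w(x_0)\le0$. So (C) holds, and the viscosity solution is $0$ for every $g$.

Suppose that $W(s_0)=0$. Take $j=0$ and $g=1+|s_0|$. The positive function $v=g+s_0(1-|x|^2)/(2d)$ has $\mathcal E(v)=0$. Its approximations in $V_\ell$ are quasi-minimisers, which contradicts (b).

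*Step 2: growth at $+\infty$.* Take $F=|p|-1$ and $g=0$. Condition (B) holds with $\varphi^+=2x_1$ and $\varphi^-=0$.

Testing a subsolution with $\lambda(1-x\cdot e)$, where $\lambda>1$ and $|e|=1$, shows that it lies below $1-|x|$. Testing a supersolution with $\lambda(1-\sqrt{|x|^2+\delta^2})$, where $0<\lambda<1$, shows that it lies above $1-|x|$. So (C) holds and $u=1-|x|$.

For $s>d$ put $r=d/s$. Let $v=|x|-1$ outside $B_r$ and $v=|x|^2/(2r)+r/2-1$ in $B_r$. This function is $C^{1,1}$. Its residual vanishes outside $B_r$, while $-1\le F[v]<0$ and $\Delta v=s$ in $B_r$. Hence
$$
\mathcal E(v)\le|B_1|\,d^d\,s^{-d}W(s).
$$
If the right side tends to zero along a sequence $s\to\infty$, then mollification, (A) and a diagonal argument give quasi-minimisers converging to $|x|-1$. This contradicts (b), and (W1) follows.

*Step 3: decay at $-\infty$.* Suppose that (W2) fails. Then $W(-R)\ge cR^{-n}$ for some integer $n$ and all $R\ge1$, so (3) holds. Take (8) with $j=d+n$ and $g=1$.

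A small positive constant $t$ has loss $t^2|B_1|W(0)+(1-t)^2<1$. Hence quasi-minimisers have bounded loss and satisfy $u_\ell\ge c_0$ on $\partial\Omega$ for large $\ell$, with some $c_0\in(0,1)$.

Let $\Gamma_\ell$ be the contact set of $u_\ell$ for
$$
K=\overline B_1,\qquad\varphi=-\tfrac{c_0}4\sqrt{1-|x|^2},\qquad\rho=c_0/8 .
$$
It lies in $B_1$, because $\varphi$ has infinite slope at the boundary. By (4), $u_\ell\ge c_0/2$ on $\Gamma_\ell$. By (b), $u_\ell\to0$ locally uniformly. With $y=(1-|x|^2)^{-1/2}$ we therefore have $y_\ell:=\min_{\Gamma_\ell}y\to\infty$.

On $\Gamma_\ell$, for large $\ell$, we have $|Du_\ell|\ge|D\varphi|-\rho\ge cy$, and so $F[u_\ell]\ge cy^{2j}$. Also $D^2u_\ell\le D^2\varphi\le y^3I$ there. The area formula for $D(u_\ell-\varphi)$ and (3) give
$$
|B_\rho|\le\int_{\Gamma_\ell}\big(y^3-\Delta u_\ell/d\big)^d\,dx
\le C\int_{\Gamma_\ell}y^{3j}\,W_{u_\ell}\,dx
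\le Cy_\ell^{-j}\,\mathcal E(u_\ell)\to0 .
$$
This contradiction proves (W2). ∎

### 3.4 A local variational principle

**Theorem 6.** *Let $F$ be bounded and independent of $x$. Assume (W1) and $\liminf_{R\to\infty}W(-R)=0$. A function $u\in C(\Omega)$ is a viscosity solution of $F[u]=0$ in $\Omega$ if and only if, for every open $U\Subset\Omega$, there are smooth functions $v_\ell$ with*
$$
v_\ell\to u\ \text{ uniformly on }U,\qquad\int_UF[v_\ell]^2\,W_{v_\ell}\,dx\to0 .
$$

*Proof.* Sufficiency follows from Proposition 2(ii), applied on balls.

For necessity, take $U\Subset U'\Subset U''\Subset\Omega$, and let $u^\delta$ and $u_\delta$ be the sup- and inf-convolutions of $u|_{\overline{U''}}$ with kernel $|x-y|^2/(2\delta)$. For small $\delta$ they are a subsolution and a supersolution of $F=0$ in $U'$, with $D^2u^\delta\ge-I/\delta$ and $D^2u_\delta\le I/\delta$.

Put $c_\delta=\sup_{U'}(u^\delta-u_\delta)$, which tends to zero. For $R\ge d/\delta$, the functions $a=u^\delta-c_\delta$ and $b=u_\delta+c_\delta$ satisfy the hypotheses of Lemma 3 in $U'$. The resulting $v$ has $|v-u|\le c_\delta$, and its integral over $U$ is at most $|U|\,\|F\|_\infty^2W(-R)$. Choose $R$ to make this small, and mollify. ∎

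## 4 Error estimates and stationary points

### 4.1 An a posteriori bound

We assume that the following hold for some $\gamma,\Lambda>0$.

- **(Q1)** $F(x,r,p,X)-F(x,s,q,X)\ge\gamma(r-s)-\Lambda|p-q|$ for $r\ge s$.
- **(Q2)** For $x,y\in\Omega$, $\delta>0$ and $p=(x-y)/\delta$,
$$
F(y,r,p,Y)-F(x,r,p,X)\le\Lambda\big(|x-y|^2/\delta+|x-y|\big)
$$
whenever
$$
-\frac3\delta I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac3\delta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}. \tag{9}
$$
- **(Q3)** There are $\psi^\pm\in C^2_c(\mathbb R^d)$, equal to $g$ on $\partial\Omega$, with $F[\psi^-]\le0\le F[\psi^+]$ in $\Omega$.
- **(Q4)** There is a viscosity solution $u\in C^{0,\alpha}(\overline\Omega)$, $0<\alpha\le1$, with $u=g$ on $\partial\Omega$.

Conditions (Q1) and (Q2) hold for Isaacs operators
$$
F=\gamma r+\inf_i\sup_j\big\{-\operatorname{tr}(\sigma_{ij}\sigma_{ij}^TX)-b_{ij}\cdot p-f_{ij}\big\}
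$$
with uniformly bounded and uniformly Lipschitz $\sigma_{ij},b_{ij},f_{ij}$ [7, Example 3.6]. The diffusions may degenerate arbitrarily.

**Theorem 7.** *Assume (Q1)–(Q4), let $W=W_\kappa$ with $\kappa\ge d$, and put $\nu=d+(d+\kappa)(2-\alpha)/\alpha$. There are $c,C>0$ such that every $v\in C^2(\overline\Omega)$ with $\mathcal E(v)\le c$ satisfies*
$$
\|v-u\|_{L^\infty(\Omega)}\le C\,\mathcal E(v)^{1/(\nu+2)} .
$$

*Proof.* We show that, for $0<e\le1$,
$$
\|v-g\|_{L^\infty(\partial\Omega)}\le e\ \text{ and }\ \mathcal D_{\gamma e}(v)\le ce^\nu
\quad\Longrightarrow\quad\|v-u\|_{L^\infty(\Omega)}\le Ce. \tag{10}
$$
The theorem follows on taking $e$ to be a large multiple of $\mathcal E(v)^{1/(\nu+2)}$, or arbitrarily small if $\mathcal E(v)=0$.

Let $K=\overline\Omega$, $\rho=\gamma e/\Lambda$ and $\delta=e^{(2-\alpha)/\alpha}$. Let $L_0\ge1$ bound $D^2\psi^\pm$. By (3) with $n=\kappa$, if $c$ is small then
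$$
\omega(L)\,\mathcal D_{\gamma e}(v)<|B_\rho|\qquad\text{for }L=L_0\text{ and }L=1/\delta. \tag{11}
$$

*Step 1.* Suppose that $\max(v-\psi^+)>2e+\rho\operatorname{diam}\Omega$. By (4), the contact set for $\varphi=\psi^+$ lies in $\Omega$, and $v-\psi^+>2e$ on it. There (Q1) and (Q3) give $F[v]\ge2\gamma e-\Lambda\rho=\gamma e$. Lemma 1 contradicts (11). Hence $v\le\psi^++Ce$.

*Step 2.* Let
$$
\varphi(x)=\min_{y\in\overline\Omega}\Big\{u(y)+\frac{|x-y|^2}{2\delta}\Big\}.
$$
Then $\varphi-|x|^2/(2\delta)$ is concave, and $\varphi\le u$ on $\overline\Omega$. If $y$ is a minimiser for $x\in\overline\Omega$, then $|x-y|^2\le2\delta(u(x)-u(y))\le C\delta|x-y|^\alpha$. Therefore
$$
|x-y|+|x-y|^\alpha+|x-y|^2/\delta\le Ce .
$$

Suppose that $\max(v-u)>Me+\rho\operatorname{diam}\Omega$, where $M$ is a large constant. Let $x$ be a contact point for $\varphi$, with slope $q$ and minimiser $y$. By (4), $v(x)-u(y)>Me$.

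If $x\in\partial\Omega$, then $v(x)-u(y)\le e+u(x)-u(y)\le Ce$. If $y\in\partial\Omega$, Step 1 gives $v(x)-u(y)\le\psi^+(x)-\psi^+(y)+Ce\le Ce$. So both points are interior when $M$ is large.

The pair $(x,y)$ maximises $v(x)-q\cdot x-u(y)-|x-y|^2/(2\delta)$. Put $p=(x-y)/\delta$. The theorem on sums [7, Theorem 3.2] gives $X,Y$ satisfying (9) such that $(p,X)$ is a limiting superjet of $v-q\cdot x$ at $x$, and $(p,Y)$ is a limiting subjet of $u$ at $y$. Thus $Dv(x)=p+q$, $D^2v(x)\le X$ and $F(y,u(y),p,Y)\ge0$. By (Q1) and (Q2),
$$
F[v](x)\ge F(x,u(y),p,X)+\gamma Me-\Lambda\rho\ge(\gamma M-C)e\ge\gamma e .
$$
Lemma 1 again contradicts (11), and (10) follows. ∎

### 4.2 Rates of convergence

Write $\xi=(r,p,X)$. We shall use the condition
$$
|F(x,\xi)-F(y,\xi')|\le C(1+|\xi|+|\xi'|)^\mu\big(|x-y|+|\xi-\xi'|\big). \tag{12}
$$
We also strengthen (A). For some $j$ and some $\beta_\ell\to0$, every $w\in C_c^\infty(\mathbb R^d)$ has approximations $w_\ell\in V_\ell$ with
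$$
\|w-w_\ell\|_{C^2(\overline\Omega)}\le\beta_\ell\|w\|_{C^j(\mathbb R^d)} . \tag{13}
$$
For tanh networks, $\beta_\ell$ can be taken to be a negative power of the width [8].

**Theorem 8.** *Assume (Q1)–(Q4), (12) and (13), and let $W=W_\kappa$ with $\kappa\ge d$ and $\kappa>\mu N$. Suppose that $F$ is independent of $X$ or is uniformly elliptic. There are $c,C>0$ such that, for large $\ell$, every $u_\ell\in V_\ell$ with $\mathcal E(u_\ell)\le\inf_{V_\ell}\mathcal E+\beta_\ell$ satisfies*
$$
\|u_\ell-u\|_{L^\infty(\Omega)}\le C\beta_\ell^{\,c}.
$$

*Proof.* Let $v$ and $v_k$ be as in the proof of Proposition 4, with $G=\psi^+$. By (7), $\mathcal E(v)\le CR^{-c}$. We write $P$ for quantities bounded by a fixed power of $R$. By (6) and Morrey's inequality, $v$ and $Dv$ have $C^{0,1/2}$ norm at most $P$ on balls of radius $\varepsilon/4$ centred in $\overline\Omega$. In particular $\|v_k-v\|_{C^1(\overline\Omega)}\le Pk^{1/2}$. We claim that
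$$
\mathcal E(v_k)\le\mathcal E(v)+Pk^c. \tag{14}
$$

Suppose first that $F$ is independent of $X$. There is $\eta=Pk^{1/2}$ that bounds $|F[v_k]-F[v]|$, and also the oscillation of $F[v]$ on each ball $B_k(x)\subset\Omega$. If $|F[v](x)|>\eta$, then $F[v]$ has one sign on this ball, and (5) gives $\Delta v_k(x)=\Delta v(x)$ for almost every such $x$. The two integrands then differ by at most $P\eta$. If $|F[v](x)|\le\eta$, the integrand of $v_k$ is at most $P\eta^2$. The remaining boundary strip contributes at most $Pk$. This proves (14).

Suppose next that $F$ is uniformly elliptic. Then so is $F_R$, with constants independent of $R$, and $F_R$ satisfies (12). Let $|h|\le k$, $r=|h|^{1/8}$ and $w=v(\cdot+h)-v$. On each ball $B_r(x_0)$ with $B_{2r}(x_0)\subset\Omega$, subtracting the two equations gives $\operatorname{tr}(A\,D^2w)=f$. Here $A$ is measurable and uniformly elliptic, and $\|f\|_{L^d}\le P|h|^{1/2}$ by (6) and (12). Lin's estimate [18], [4, Proposition 7.4] states that, for some $\vartheta\in(0,1)$ depending only on $d$ and the ellipticity,
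$$
\Big(r^{-d}\!\int_{B_{r/2}(x_0)}|D^2w|^\vartheta\Big)^{1/\vartheta}
\le C\big(r^{-2}\|w\|_{L^\infty(B_r(x_0))}+r^{-1}\|f\|_{L^d(B_r(x_0))}\big).
$$
The right side is at most $P|h|^{1/4}$. Sum over a covering with bounded overlap, and use (6) on the remaining strip of measure $O(r)$. Interpolation with (6) then gives $\|D^2w\|_{L^2(\Omega)}\le P|h|^c$. Averaging over $h$ gives $\|v_k-v\|_{H^2(\Omega)}\le Pk^c$. Now (14) follows from (12), (6) and the Cauchy–Schwarz inequality, since both Laplacians are bounded by $R$.

Take $k$ to be a sufficiently negative power of $R$. Then $\mathcal E(v_k)\le CR^{-c}$ and $\|v_k\|_{C^j}\le P$. The loss is $P$-Lipschitz on the unit ball of $C^2(\overline\Omega)$ around $v_k$. So (13) gives $\inf_{V_\ell}\mathcal E\le CR^{-c}+P\beta_\ell$ whenever $P\beta_\ell\le1$. Choose $R$ to be a small negative power of $\beta_\ell$, and apply Theorem 7. ∎

### 4.3 Stationary points

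For $v\in C^\infty(\overline\Omega)$, define the slope of the loss with respect to the maximum norm:
$$
S(v)=\sup\Big\{\lim_{t\downarrow0}\frac{\mathcal E(v)-\mathcal E(v-tw)}{t}\ :\ w\in C^\infty(\overline\Omega),\ |w|\le1\Big\}.
$$
The proof below is a form of Kato's inequality. It uses the ellipticity that the weight adds to the linearised operator.

**Theorem 9.** *Let $F$, $g$, $\partial\Omega$ and $W$ be smooth, with $F_r\ge\gamma>0$, $W>0$ and $W'>0$. Then every $v\in C^\infty(\overline\Omega)$ satisfies*
$$
S(v)\ge2\gamma\int_\Omega|F[v]|\,W_v\,dx+\|v-g\|_{L^\infty(\partial\Omega)} . \tag{15}
$$
*If (W1) and (C) hold, every sequence with $S(v_\ell)\to0$ converges locally uniformly to the viscosity solution. Under the hypotheses of Theorem 7, $\|v-u\|_{L^\infty(\Omega)}\le C\,S(v)^{1/(\nu+1)}$ whenever $S(v)$ is small.*

*Proof.* In the proof of (15), constants may depend on $v$. Put
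$$
z=F[v],\qquad m=2zW_v,\qquad A=-F_X\ge0,\qquad a=\frac{|z|\,W'(-\Delta v\operatorname{sgn}z)}{2W_v}.
$$
The function $m$ is Lipschitz, $|m|\le C|z|$, and $c|z|\le a\le C|z|$. Since $\Phi$ is $C^1$, the derivative of the integral in (2) in the direction $w$ is
$$
\int_\Omega m\,\mathcal Lw\,dx,\qquad
\mathcal Lw=F_rw+F_p\cdot Dw-(A+aI):D^2w .
$$

*Step 1.* Let $\chi$ be smooth, odd and nondecreasing, with $\chi=1$ on $[1,\infty)$, and put $\chi_\eta=\chi(z/\eta)$. Let $\zeta\ge0$ be smooth and vanish on $\partial\Omega$. We claim that
$$
\liminf_{\eta\to0}\int_\Omega m\,\mathcal L(\zeta\chi_\eta)\,dx\ge\int_\Omega|m|\,\mathcal L\zeta\,dx. \tag{16}
$$
The integral of $m\chi_\eta\mathcal L\zeta$ tends to the right side. The functions $|m||D\chi_\eta|$ and $|m|\,a\,|D^2\chi_\eta|$ are uniformly bounded and vanish outside $\{0<|z|<\eta\}$, so their integrals tend to zero.

The only remaining term is
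$$
-\int_\Omega\zeta m\,A:D^2\chi_\eta\,dx=\int_\Omega\zeta\,A\,Dm\cdot D\chi_\eta\,dx+o(1).
$$
On $\{z\ne0\}$ we have $Dm=2W_vDz+O(|z|)$, and $Dz=0$ almost everywhere on $\{z=0\}$. Since $D\chi_\eta$ is a nonnegative multiple of $Dz$, the last integral is at least $-o(1)$. This proves (16).

*Step 2.* Let $b=\|v-g\|_{L^\infty(\partial\Omega)}$. Choose a smooth $\beta$ with $|\beta|\le\frac12$ and $\beta=(v-g)/(2b)$ on $\partial\Omega$, taking $\beta=0$ if $b=0$. Let $\varrho$ be smooth, positive in $\Omega$, and equal to the distance from $\partial\Omega$ near $\partial\Omega$. For small $k>0$ put
$$
E=e^{-\varrho/k},\qquad\zeta=1-E,\qquad w=\zeta\chi_\eta+E\beta .
$$
Then $|w|\le1$, and along $v-tw$ the boundary term of (2) decreases at the rate $b$.

With $Q=(A+aI)D\varrho\cdot D\varrho$ we have
$$
\mathcal L\zeta=F_r\zeta+E\big(Q/k^2+O(1/k)\big),\qquad
\mathcal L(E\beta)=E\big(-\beta Q/k^2+O(1/k)\big).
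$$
By (16),
$$
S(v)\ge b+\gamma\int_\Omega|m|\zeta\,dx+\int_\Omega|m|E\Big(\frac Q{2k^2}-\frac Ck\Big)dx .
$$
Near $\partial\Omega$ we have $Q\ge c|z|$. The last bracket is therefore negative only where $|m|\le Ck$, and the last integrand is at least $-CE$. Away from $\partial\Omega$, $E/k\to0$ uniformly. Letting $k\to0$ gives (15).

Finally, (15) implies $\mathcal D_\theta(v)\le S(v)/(2\gamma\theta)$, and (B) holds with constant barriers. The remaining assertions follow from Proposition 2 with (C), and from (10). ∎

## 5 Parabolic problems

Let $\Omega=O\times(0,T)\subset\mathbb R^d$, where $O$ is a bounded Lipschitz domain. Consider
$$
F[u]=u_t+H(x,t,u,D_xu,D_x^2u)=0,
$$
with continuous data $g$ on the closed parabolic boundary $\Sigma$. We assume that $F$ satisfies the standing assumptions of Section 1.2. No data are given at $t=T$, where the loss only keeps the network bounded. Fix $M\ge\max|g|$ and set
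$$
\mathcal G(v)=\int_\Omega F[v]^2\,W_v\,dx\,dt+\|v-g\|^2_{L^\infty(\Sigma)}+\big\|(|v(\cdot,T)|-M)_+\big\|^2_{L^\infty(O)} .
$$
The Laplacian in $W_v$ is taken in space and time.

**Theorem 10.** *Assume (W1), (W2) and (A). Assume (C) for sub- and supersolutions whose defining inequalities are required only at points with $t<T$. Then quasi-minimisers of $\mathcal G$ converge locally uniformly in $\Omega$ to the viscosity solution.*

*Proof.* Extend $g$ continuously to $\partial\Omega$ with $|g|\le M$. Then $\mathcal G\le2\mathcal E$, so Proposition 4 gives $\mathcal G(u_\ell)\to0$. In particular $(u_\ell)$ is uniformly bounded on $\partial\Omega$.

Condition (B) holds with $\varphi^\pm=\pm Ct$, so $(u_\ell)$ is uniformly bounded on $\overline\Omega$. Proposition 2(ii) applies at every point with $t<T$, and comparison gives $\overline u=\underline u$ in $\Omega$. ∎

## 6 Training through quadrature

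Sampled residuals alone can be overfitted [9]. We therefore add a vanishing penalty. No relation between the size of the network and the number of sample points is needed.

Let $g$ be Lipschitz, let (12) hold, and let $W=W_\kappa$ with $\kappa\ge d$ and $\kappa>\mu N$. Let the sets $V_\ell$ be nested, satisfy (A), and consist of $C^3$ functions on a cube $Q\supset\overline\Omega$. Let $J(v)$ be any finite upper bound for $1+\|v\|_{C^3(Q)}$ that does not depend on $\ell$. For tanh networks the chain rule gives such a bound in terms of the weights.

Choose finite sets $K_\ell\subset\overline\Omega$ and $Z_\ell\subset\partial\Omega$, weights $w_x\ge0$, and numbers $h_\ell\in(0,1]$ with $h_\ell\to0$. We require that $Z_\ell$ is $h_\ell$-dense in $\partial\Omega$ and that, for all Lipschitz $f$,
$$
\Big|\sum_{x\in K_\ell}w_xf(x)-\int_\Omega f\,dx\Big|\le h_\ell\operatorname{Lip}(f).
$$
Growing independent uniform samples admit such a sequence $h_\ell$ almost surely. With $m=2\mu+\kappa+1$, define
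$$
\mathcal E_\ell(v)=\sum_{x\in K_\ell}w_x\,\Phi\big(F[v](x),\Delta v(x)\big)+\max_{Z_\ell}|v-g|^2+h_\ell J(v)^m .
$$

**Theorem 11.** *If (1) is well posed, quasi-minimisers of $\mathcal E_\ell$ over $V_\ell$ converge locally uniformly to the viscosity solution. Under (Q1)–(Q4), Theorem 7 holds for $v\in V_\ell$ with $\mathcal E_\ell$ in place of $\mathcal E$, with constants independent of $\ell$.*

*Proof.* Write $J=J(v)$. We have
$$
|F[v]|\le CJ^\mu,\qquad\operatorname{Lip}(F[v])\le CJ^{\mu+1},\qquad|\Delta v|+\operatorname{Lip}(\Delta v)\le CJ .
$$
Also $|\Phi_z|\le C|z|(1+|s|)^\kappa$ and $|\Phi_s|\le Cz^2(1+|s|)^\kappa$. The integrand therefore has Lipschitz constant at most $CJ^m$. On the boundary, $\|v-g\|_{L^\infty(\partial\Omega)}\le\max_{Z_\ell}|v-g|+Ch_\ell J$. Since $m\ge2$, it follows that
$$
\mathcal E(v)\le C\,\mathcal E_\ell(v),\qquad\mathcal E_\ell(v)\le\mathcal E(v)+Ch_\ell J(v)^m .
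$$
The first inequality and Theorem 7 give the error bound.

By Proposition 4 there is a fixed $v\in\bigcup_\ell V_\ell$ with arbitrarily small $\mathcal E(v)$. The second inequality then shows that $\inf_{V_\ell}\mathcal E_\ell\to0$. Quasi-minimisers therefore satisfy $\mathcal E(u_\ell)\to0$, and Proposition 2 with (C) completes the proof. ∎
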